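\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\sB}{\mathscr B}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Open}{Open}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
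\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title{Compact sheaves on an arbitrary topological space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the compact objects of $\Shv(X,\C)$ for every topological space $X$ and every presentable stable $\infty$-category $\C$. They are the constructible sheaves that satisfy a continuity condition along closed subsets. If $\C$ is the derived category of a ring, or if $X$ is stably locally compact, then compactness can be tested one ultrafilter at a time. In particular, sheaf cohomology on $X$ commutes with filtered colimits if and only if the set of limits of each ultrafilter is acyclic. We show that this test fails for sheaves of spectra on a general space. We also find the compact objects of the classical derived category of sheaves; for the Hilbert cube they are all zero.
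\end{abstract}

\maketitle

Categories of sheaves can be very short of compact objects. Neeman \cite{Nee} found that the derived category of a non-compact connected manifold has none except zero. Harr \cite[Thm~2.3]{Har} explained this by a classification: if $X$ is a hypercomplete locally compact Hausdorff space and $\C$ is a compactly generated stable $\infty$-category, then the compact objects of $\Shv(X,\C)$ are the locally constant sheaves with compact stalks and compact support. Efimov \cite[Prop~6.15]{Efi} obtained this description without hypercompleteness and for more general coefficients, which may even vary over $X$. As far as we know, his is the strongest result to date.

For other spaces the answer looks different. On a spectral space it is well known that the compact sheaves are the constructible ones. Spectral spaces and locally compact Hausdorff spaces both belong to the class of stably locally compact spaces, whose sheaves have recently been studied by Aoki \cite{Aok} and Lehner \cite{Leh}. Outside this class even the constant sheaf poses a problem, since quasi-compactness of $X$ does not make cohomology commute with filtered colimits, not even in degree zero (see Moerdijk and Vermeulen \cite{MV}).

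We fix a presentable stable $\infty$-category $\C$ of coefficients and ask:
\begin{enumerate}[label=(\arabic*)]
\item What are the compact objects of $\Shv(X,\C)$ if nothing is assumed about $X$?
\item Can they be recognized by a pointwise test?
\end{enumerate}
Theorem~\ref{thm:general} answers question (1). A sheaf $\F$ is compact if and only if it is constant with compact value on each piece of a finite partition of $X$ into locally closed subsets, and $Z\mapsto\hom(\F|_Z,E_Z)$ turns directed intersections of closed sets into colimits for each compact $E\in\C$.

For question (2), the right `points' turn out to be ultrafilters. Write $\Lim\mu\subseteq X$ for the set of limits of an ultrafilter $\mu$. Suppose that $X$ is arbitrary and $\C$ is the derived category of a ring, or that $\C$ is arbitrary and $X$ is stably locally compact. Theorem~\ref{thm:ultra} says that $\F$ is then compact if and only if it is pulled back from a finite space, has compact stalks, and for each $\mu$ the homology of $\Lim\mu$ with coefficients in $\F$ is the value that $\F$ takes $\mu$-almost everywhere. For the constant sheaf, we learn that cohomology on $X$ commutes with filtered colimits exactly when every $\Lim\mu$ is acyclic (Corollary~\ref{cor:cohomology}). This contains the classical theorems for compact Hausdorff spaces, where $\Lim\mu$ is a point, and for spectral spaces, where it is irreducible. We also deduce that Harr's description holds on every Hausdorff space (Corollary~\ref{cor:hausdorff}). One would like the ultrafilter test to be valid for all $X$ and $\C$ at once, but this is false: Proposition~\ref{prop:counter} gives a counterexample with $\C=\Sp$.

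There are two further applications. In the classical derived category used by Neeman, Harr's hypercompleteness assumption cannot be dropped, and we find the condition that replaces it (Theorem~\ref{thm:classical}). Finally, we decide when $\Shv(X,\C)$ is compactly generated for all locally strongly sober $X$ (Proposition~\ref{prop:generation}), which extends \cite[Prop~3.1]{Har} and \cite[Cor~10.18]{Efi}. Coefficients that vary over $X$ are not considered here.

\subsection*{Notation and conventions}
We follow \cite{HTT,SAG}. Throughout, $X$ is a topological space, with no separation axioms, and $\C$ is a presentable stable $\infty$-category with subcategory of compact objects $\C^\omega$. Sheaves are not hypercompleted, so that $\Shv(X,\C)\simeq\Shv(X)\otimes\C$. We write $\hom$ for mapping spectra; an object $\F$ is compact if and only if $\hom(\F,-)$ preserves colimits. A spectrum is \emph{$n$-truncated} if its homotopy groups vanish above degree $n$, and \emph{truncated} if this holds for some $n$. A sheaf of spectra is $n$-truncated if all its values are. The \emph{support} $\supp\F$ is the set of points with nonzero stalk.

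For $S\subseteq X$ locally closed, $\G_S$ is the extension by zero of $\G|_S$. For $N\in\C$, we write $N_S$ both for the constant sheaf on $S$ and for its extension by zero. The functor $\G\mapsto\G_S$ preserves colimits and is compatible with pullback. An open set $U$ with complement $Z$ gives a cofiber sequence $\G_U\to\G\to\G_Z$, and $\hom(\F,\G_Z)\simeq\hom(\F|_Z,\G|_Z)$. For a directed union of open sets $U_i$ with complements $Z_i$, we have
\begin{equation}\label{eq:directed}
\colim_i\G_{U_i}\simeq\G_{\bigcup U_i},\qquad
\colim_i\G_{Z_i}\simeq\G_{\bigcap Z_i}.
\end{equation}
The skyscraper sheaf $x_*N$ at a point $x$ is $N_{\overline{\{x\}}}$. Thus pushforward from a closed subset or from any point preserves colimits. It follows that a compact sheaf has compact stalks and restricts to a compact sheaf on each closed subset.

\section{Stratifications and ultrafilters}

A \emph{finite stratification} of $X$ is a continuous map $\pi\colon X\to P$ to a finite $T_0$-space. Its nonempty fibers, the \emph{strata}, are locally closed. A sheaf $G$ on $P$ is the same as a functor $a\mapsto G_a$ on the poset $P$, where $a\le b$ means $a\in\overline{\{b\}}$. Sheaves and maps pulled back from $P$ are constant on each stratum. Every finite sublattice $\Lambda\subseteq\Open(X)$ containing $\varnothing$ and $X$ is the lattice of open sets of a finite stratification $\pi_\Lambda\colon X\to P_\Lambda$. These $\Lambda$ form a directed poset, and each finite partition of $X$ into locally closed sets is refined by some $\pi_\Lambda$.

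\begin{defn}
A sheaf $\F\in\Shv(X,\C)$ is \emph{constructible} if there is a finite stratification such that $\F$ is constant with compact value on each stratum. It is \emph{strictly constructible} if $\F\simeq\pi^*G$ for a finite stratification $\pi\colon X\to P$ and a functor $G\colon P\to\C^\omega$.
\end{defn}

Let $\T\subseteq\Shv(X,\C)$ be the thick subcategory generated by the sheaves $E_U$, with $E\in\C^\omega$ and $U$ open.

\begin{lem}\label{lem:constructible}
\begin{enumerate}[label=(\arabic*)]
\item If $E\in\C^\omega$, then a map $\varphi\colon E_X\to N_X$ agrees near each point $x$ with the constant map $\varphi_x$.
\item Constructible sheaves belong to $\T$. A map between them is an equivalence if it is so on stalks.
\item For each sheaf $\G$, the map $\colim_\Lambda\pi_\Lambda^*\pi_{\Lambda*}\G\to\G$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), compactness of $E$ gives $\colim_{U\ni x}\hom(E_U,N_U)\simeq\hom(E,N)$. Filtering $X$ by open unions of strata shows that any sheaf $\G$ is a finite extension of the sheaves $\G_S$, with $S$ a stratum. This gives the first claim in (2), and reduces the second to (1). For (3), let $\G'$ be another sheaf. Since $\Open(X)$ is the directed union of the posets $\Lambda$,
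\[
\lim\nolimits_\Lambda\hom(\pi_\Lambda^*\pi_{\Lambda*}\G,\G')
\simeq\lim\nolimits_\Lambda\hom(\G|_\Lambda,\G'|_\Lambda)\simeq\hom(\G,\G').\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:reduction}
The inclusion $\C_0=\operatorname{Ind}(\C^\omega)\subseteq\C$ has a right adjoint that preserves colimits. Tensoring this adjunction with $\Shv(X)$ shows that $\Shv(X,\C_0)\to\Shv(X,\C)$ is fully faithful and preserves and reflects compactness. Its image contains $\T$. So when we ask whether an object of $\T$ is compact, we may assume that $\C$ is compactly generated.
\end{rmk}

Let $\wh X=\lim_\Lambda P_\Lambda$ be Stone's spectral space of prime filters in $\Open(X)$, and let $\iota\colon X\to\wh X$ be the canonical map. The quasi-compact open subsets of $\wh X$ are the sets $\wh U=\{p\mid U\in p\}$. If $Z=X\setminus U$, then $\wh Z=\wh X\setminus\wh U$. Each finite stratification extends to a map $\wh\pi\colon\wh X\to P$. We need two standard facts; compare \cite[\S~4]{Aok}.
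\begin{enumerate}[label=(S\arabic*)]
\item Evaluation on the sets $\wh U$ identifies $\Shv(\wh X,\C)$ with the $\infty$-category of presheaves on $X$ that satisfy descent for finite covers \cite[Prop~1.1.4.4]{SAG}. Colimits there are computed objectwise. The functor $\iota_*$ is the inclusion of those presheaves that also take directed unions to limits. Hence, for $\C$ compactly generated, $\iota^*$ is the localization at the maps
\begin{equation}\label{eq:local}
\colim_iE_{\wh U_i}\to E_{\wh U}\qquad
\bigl(E\in\C^\omega,\ U=\textstyle\bigcup U_i\text{ directed}\bigr).
\end{equation}
\item By (S1), $\Shv(\wh X,\C)$ is the limit of the $\Shv(P_\Lambda,\C)$ under the pushforward functors, which preserve colimits. If $\C$ is compactly generated, then so is $\Shv(\wh X,\C)$, and its compact objects are the sheaves $\wh\pi^*G$ with $G\colon P\to\C^\omega$ \cite[\S~5.5.7]{HTT}. The strictly constructible sheaves on $X$ are then exactly the $\iota^*\sB$ with $\sB$ compact.
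\end{enumerate}

Let $\beta X$ be the profinite space of ultrafilters on the underlying set of $X$, and define $b\colon\beta X\to\wh X$ by $b(\mu)=\mu\cap\Open(X)$. Each $b^{-1}(\wh U)$ is clopen, so $b$ is continuous and $b_*$ preserves colimits. The map $b$ is surjective, because for a prime filter $p$ the sets $U\setminus V$ with $U\in p$ and $V\notin p$ have the finite intersection property.

If $p=b(\mu)$, then $\Lim\mu=\iota^{-1}(\overline{\{p\}})$. This set is closed, and $\iota^*p_*N\simeq N_{\Lim\mu}$. Write $N^\mu=\colim_{A\in\mu}N^A$ for the ultrapower of $N\in\C$. Evaluating on each $\wh U$ shows that
\begin{equation}\label{eq:ultrapower}
p_*(N^\mu)\simeq\colim_{A\in\mu}\iota_*\prod_{x\in A}x_*N.
\end{equation}
Applying $\iota^*$, we find that for compact $\F$,
\begin{equation}\label{eq:los}
\hom\bigl(\F,(N^\mu)_{\Lim\mu}\bigr)\simeq\colim_{A\in\mu}\prod_{x\in A}\hom(\F_x,N).
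\end{equation}

Now let $\F=\pi^*G$ be strictly constructible. An ultrafilter $\mu$ contains exactly one stratum $\pi^{-1}(a)$, and we put $\F_\mu=G_a$. As $\pi(\Lim\mu)\subseteq\overline{\{a\}}$, the unit $G\to a_*G_a$ induces a specialization map $\F\to(\F_\mu)_{\Lim\mu}$.

\begin{defn}\label{defn:test}
The sheaf $\F=\pi^*G$ \emph{passes the ultrafilter test} if the specialization map induces an equivalence
\[
\hom(\F_\mu,N)\xrightarrow{\ \sim\ }\hom(\F,N_{\Lim\mu})
\]
for every ultrafilter $\mu$ on $X$ and every $N\in\C$.
\end{defn}

When $\Lim\mu$ is empty, the condition at $\mu$ is that $\F_\mu\simeq0$. When $\Lim\mu=\overline{\{x\}}$, it is that $\F_x\to\F_\mu$ is an equivalence. Neither side changes if $N$ is replaced by its coreflection in $\C_0$, so the test is compatible with Remark~\ref{rmk:reduction}.

Following \cite[Def~VI-6.12]{Gie}, we call $X$ \emph{locally strongly sober} if each $\Lim\mu$ is either empty or the closure of a unique point. This includes all Hausdorff spaces; see \cite{GL} for other characterizations. The \emph{stably locally compact} spaces are the locally strongly sober spaces in which every point has a basis of quasi-compact neighborhoods \cite[VI-6.15, VI-6.16]{Gie}.

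\section{Which sheaves are compact?}

The first step is to see that compact sheaves are constructible. Since sheaves on $X$ need not be detected by their stalks, we construct the required equivalences together with their inverses.

\begin{lem}\label{lem:strata}
Let $\F\in\Shv(X,\C)$ be compact. There are a finite stratification $\pi\colon X\to P$, a sheaf $G$ on $P$ and a map $s\colon\F\to\pi^*G$ with the following property. For each stratum $S=\pi^{-1}(a)$, there is a map $G_a\to E_a$ to a compact object such that the composite $\F|_S\to(G_a)_S\to(E_a)_S$ is an equivalence. In particular, $\F$ is constructible.
\end{lem}
\begin{proof}
Put $L_\Lambda=\pi_\Lambda^*\pi_{\Lambda*}$. By Lemma~\ref{lem:constructible}(3), $\F$ is a retract of a sheaf $\sK=\pi_{\Lambda_0}^*G_0$. Choose $s\colon\F\to\sK$ and $s'\colon\sK\to\F$ with $s's\simeq\id$. The unit $G_0\to\pi_{\Lambda_0*}\sK$ gives compatible maps $\sK\to L_{\Lambda_0}\sK\to L_\Lambda\sK$ for $\Lambda\supseteq\Lambda_0$, which are sections of the counits. Form the pullbacks
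\[
\sH_\Lambda=L_\Lambda\F\times_{L_\Lambda\sK}\sK.
\]
Both maps to $L_\Lambda\sK$ are pulled back from $P_\Lambda$, and hence so is the projection $e\colon\sH_\Lambda\to\sK$. Moreover $\colim_\Lambda\sH_\Lambda\simeq\F\times_\sK\sK\simeq\F$. By compactness, for some $\Lambda$ the canonical map $t'\colon\sH_\Lambda\to\F$ has a section $t$. Note that $e\simeq st'$.

Take $\pi=\pi_\Lambda$, and let $G$ be the pullback of $G_0$ to $P_\Lambda$. Fix a stratum $S$ and a point $x\in S$, and put $E=\F_x\in\C^\omega$. On $S$, the sheaves $\sH_\Lambda$ and $\sK$ are constant, and $e$ is the constant map $e_x\simeq s_xt'_x$. Define
\[
u=t'\circ(t_x)_S\colon E_S\to\F|_S,\qquad
v=(s'_x)_S\circ s\colon\F|_S\to E_S.
\]
Then $vu\simeq(s'_xe_xt_x)_S\simeq\id$. On the other hand,
\[
s(uv)t'\simeq(e_xt_xs'_xe_x)_S\simeq(e_x)_S\simeq st'.
\]
Composing with $s'$ on the left and $t$ on the right gives $uv\simeq\id$. So $v$ is an equivalence of the required form.
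\end{proof}

\begin{lem}\label{lem:continuity}
Let $\F\in\T$. Suppose that $\colim_i\hom(\F,E_{U_i})\to\hom(\F,E_U)$ is an equivalence for every $E\in\C^\omega$ and every directed union of open sets $U=\bigcup U_i$. Then $\F$ is compact.
\end{lem}
\begin{proof}
We may assume that $\C$ is compactly generated. Restrict $\hom(\F,\iota^*(-))$ to the compact objects of $\Shv(\wh X,\C)$, and let $\Phi\colon\Shv(\wh X,\C)\to\Sp$ be the colimit-preserving extension. There is a transformation $\Phi\to\hom(\F,\iota^*(-))$ which is an equivalence on compact objects. The hypothesis says that $\Phi$ inverts the maps \eqref{eq:local}. Hence $\Phi\simeq\Psi\iota^*$ for a colimit-preserving functor $\Psi$ on $\Shv(X,\C)$, and we get a transformation $\theta\colon\Psi\to\hom(\F,-)$.

Now $\theta$ is an equivalence on each $E_U$, so on all of $\T$, and so on $\F$ itself. Thus $\id_\F$ lifts to $\pi_0\Psi(\F)$. By the Yoneda lemma, this lift defines a section of $\theta$. Being a retract of $\Psi$, the functor $\hom(\F,-)$ preserves colimits.
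\end{proof}

Together the two lemmas give the classification.

\begin{thm}\label{thm:general}
Let $X$ be any topological space and $\C$ any presentable stable $\infty$-category. A sheaf $\F\in\Shv(X,\C)$ is compact if and only if
\begin{enumerate}[label=(\roman*)]
\item $\F$ is constructible; and
\item for every $E\in\C^\omega$ and every downward directed family of closed sets $Z_i$ with intersection $Z$, restriction is an equivalence
\[
\colim_i\hom(\F|_{Z_i},E_{Z_i})\xrightarrow{\ \sim\ }\hom(\F|_Z,E_Z).
\]
\end{enumerate}
\end{thm}
\begin{proof}
`Necessity.' Condition (i) is Lemma~\ref{lem:strata}, and (ii) follows from \eqref{eq:directed}.

`Sufficiency.' By (i) we have $\F\in\T$. Passing to complements turns (ii) into the hypothesis of Lemma~\ref{lem:continuity}.
\end{proof}

\subsection{The ultrafilter test}
Call $\C$ \emph{bounded} if $\hom(E,E')$ is truncated for all $E,E'\in\C^\omega$. The unbounded derived $\infty$-category $\D(R)$ of any ring is bounded in this sense, and so is that of quasi-coherent complexes on a quasi-compact quasi-separated scheme. The $\infty$-category $\Sp$ is not.

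Given a compact sheaf $\sB=\wh\pi^*G$ on $\wh X$, put $\F=\iota^*\sB=\pi^*G$ and
\[
\Delta(\sH)=\fib\bigl(\hom(\sB,\sH)\to\hom(\F,\iota^*\sH)\bigr),\qquad\sH\in\Shv(\wh X,\C).
\]
The functor $\Delta$ is exact, and by adjunction it vanishes on the image of $\iota_*$. Since $\sB_{b(\mu)}\simeq\F_\mu$ and $b$ is surjective, $\F$ passes the ultrafilter test if and only if $\Delta(p_*N)\simeq0$ for all $p\in\wh X$ and $N\in\C$.

The next proposition is the heart of the matter. The idea of detecting finiteness by mapping into products goes back to Bieri and Eckmann \cite{BE}, and the last step of the induction is the first stage of a Godement resolution.

\begin{prop}\label{prop:key}
Let $\C$ be compactly generated, and let $\sB$, $\F$ and $\Delta$ be as above. Consider the conditions
\begin{enumerate}[label=(\alph*)]
\item $\Delta\simeq0$;
\item $\F$ is compact;
\item $\F$ passes the ultrafilter test.
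\end{enumerate}
Then (a) implies (b), and (b) implies (c). If $\C$ is bounded, all three are equivalent.
\end{prop}
\begin{proof}
If (a) holds, then $\hom(\F,\iota^*(-))$ preserves colimits. As $\iota^*$ is a localization, this gives (b).

Assume (b) and let $p=b(\mu)$. Both $\Delta$ and $\Theta=\Delta\circ p_*\colon\C\to\Sp$ preserve colimits. By \eqref{eq:ultrapower} we have $\Theta(N^\mu)\simeq0$. But the composite
\[
\Theta(N)\to\Theta(N^\mu)\simeq\colim_{A\in\mu}\Theta(N^A)\to\colim_{A\in\mu}\Theta(N)^A
\]
is the diagonal map to an ultrapower, which is injective on homotopy groups. Hence $\Theta(N)\simeq0$, which is (c).

Now assume (c), with $\C$ bounded. Let $E=\bigoplus_{a\in P}G_a\in\C^\omega$. For this proof, call a $\C$-valued sheaf $\sH$ on any space $n$-truncated if the sheaf of spectra $\hom(E,\sH(-))$ is. Since $E$ is compact, the passage from $\sH$ to $\hom(E,\sH(-))$ commutes with limits, colimits, pullback and pushforward. So $n$-truncated sheaves are stable under finite limits, filtered colimits, pullback and pushforward.

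The sheaf $\sB$ lies in the thick subcategory generated by the $E_{\wh U}$. Therefore the following statement holds for some integer $d$:
\begin{equation}\tag{$*_d$}
\Delta(\sH)\text{ is $d$-truncated for every $0$-truncated }\sH\in\Shv(\wh X,\C).
\end{equation}
We show in three steps that $(*_d)$ implies $(*_{d-1})$.

\emph{Step 1. If $(\G_\alpha)$ is a filtered system of $0$-truncated sheaves on $X$ with colimit zero, then $\colim_\alpha\hom(\F,\G_\alpha)$ is $d$-truncated.} Indeed, $\sH=\colim_\alpha\iota_*\G_\alpha$ is $0$-truncated and $\iota^*\sH\simeq0$, so
\[
\Delta(\sH)\simeq\hom(\sB,\sH)\simeq\colim_\alpha\hom(\sB,\iota_*\G_\alpha)\simeq\colim_\alpha\hom(\F,\G_\alpha).
\]

\emph{Step 2. If $\sM$ is a $0$-truncated sheaf on $\beta X$, then $\Delta(b_*\sM)$ is $(d-1)$-truncated.} The presheaf $A\mapsto\Delta(b_*\sM_A)$ on the clopen subsets of $\beta X$ takes finite disjoint unions to products. Its homotopy groups are thus sheaves on $\beta X$, and it suffices to show that each of its stalks is $(d-1)$-truncated. Fix $\mu\in\beta X$, and for clopen $A\ni\mu$ put
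\[
\sK_A=b_*\fib(\sM_A\to\mu_*\sM_\mu).
\]
These sheaves are $0$-truncated. Their colimit is zero, by \eqref{eq:directed} and because $b_*$ preserves colimits. Condition (c) gives $\Delta(b_*\mu_*\sM_\mu)\simeq0$, so the stalk at $\mu$ is $\colim_A\Delta(\sK_A)$. As $\sB$ is compact, $\colim_A\hom(\sB,\sK_A)\simeq0$. Hence the stalk is
\[
\Omega\colim_A\hom(\F,\iota^*\sK_A),
\]
which is $(d-1)$-truncated by Step 1.

\emph{Step 3.} Let $\sH$ be $0$-truncated on $\wh X$, and let $\sH'$ be the cofiber of the unit $\sH\to b_*b^*\sH$. It is $1$-truncated. The unit splits after applying $b^*$, so $b^*\sH'$ is $0$-truncated. Since $b$ is surjective, the sheaf $\pi_1\hom(E,\sH'(-))$ has zero stalks, and $\sH'$ is in fact $0$-truncated. In the fiber sequence
\[
\Omega\Delta(\sH')\to\Delta(\sH)\to\Delta(b_*b^*\sH),
\]
the outer terms are $(d-1)$-truncated by $(*_d)$ and Step 2. This proves $(*_{d-1})$.

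By descending induction, $\Delta$ vanishes on all truncated sheaves. Let $\sH$ be the cofiber of one of the maps \eqref{eq:local}. It is truncated because $\C$ is bounded, and $\iota^*\sH\simeq0$. So $\hom(\sB,\sH)\simeq\Delta(\sH)\simeq0$. These cofibers generate the kernel of $\iota^*$ as a localizing subcategory, and $\sB$ is compact, so $\hom(\sB,-)$ vanishes on that kernel. Hence so does $\Delta$. Every sheaf on $\wh X$ is an extension of an object in the image of $\iota_*$ by an object in the kernel of $\iota^*$, and (a) follows.
\end{proof}

\begin{thm}\label{thm:ultra}
Suppose that $\C$ is bounded or that $X$ is stably locally compact. A sheaf $\F\in\Shv(X,\C)$ is compact if and only if
\begin{enumerate}[label=(\roman*)]
\item $\F$ is strictly constructible; and
\item $\F$ passes the ultrafilter test, for one or equivalently every presentation $\F\simeq\pi^*G$.
\end{enumerate}
\end{thm}
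\begin{proof}
By Lemma~\ref{lem:strata} and Remark~\ref{rmk:reduction}, we may assume that $\C$ is compactly generated. In view of Proposition~\ref{prop:key}, it remains to prove that compact sheaves satisfy (i), and that (i) and (ii) are sufficient in the stably locally compact case.

\emph{The bounded case.} Let $\F$ be compact, and choose $\pi$, $G$ and $s$ as in Lemma~\ref{lem:strata}, with $\pi$ surjective. We induct on the size of $P$, the case $P=\varnothing$ being trivial. Let $a\in P$ be an open point, and put $U=\pi^{-1}(a)$ and $Z=X\setminus U$. Replacing $G$ by its pushout along $(G_a)_{\{a\}}\to(E_a)_{\{a\}}$, we may assume that $G_a=E_a$ and that $s$ is an equivalence over $U$. Put $\sH=\wh\pi^*G$.

By induction, the compact sheaf $\F|_Z$ is the pullback of a compact sheaf $\sB'$ on $\wh Z$. By Proposition~\ref{prop:key}(a) for the space $Z$, the map $s|_Z$ is the pullback of a map $\sB'\to\sH|_{\wh Z}$. Let $i\colon\wh Z\to\wh X$ be the inclusion and set
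\[
\sB=\sH\times_{i_*i^*\sH}i_*\sB'.
\]
This is an extension of $i_*\sB'$ by $(E_a)_{\wh U}$. Both are compact, since $\wh U$ is quasi-compact, and so $\sB$ is compact. The map $s$ lifts to a map $\F\to\iota^*\sB$ which is an equivalence over $U$ and over $Z$. This proves (i).

\emph{The stably locally compact case.} Adjoin to $X$ a point whose only neighborhood is the whole space. The result is again stably locally compact, and all its ultrafilters converge. Extension by zero preserves and reflects compactness and strict constructibility, and it does not affect the ultrafilter test. So we may assume that all ultrafilters on $X$ converge.

We recall the standard retraction of $\wh X$ onto $X$ (compare \cite[\S~4]{Aok}). Let $r(b(\mu))$ be the generic point of $\Lim\mu$, which depends only on $b(\mu)$. The map $r\colon\wh X\to X$ is continuous. Indeed, if $r(p)$ lies in an open set $U$, choose $r(p)\in V\subseteq K\subseteq U$ with $V$ open and $K$ quasi-compact. Then $p\in\wh V$, and $r(\wh V)\subseteq U$ because an ultrafilter containing $V$ has a limit in $K$. We have $r\iota=\id$ and $\iota r(p)\in\overline{\{p\}}$. Thus $r^{-1}$ is left adjoint to $\iota^{-1}$ on open sets, so $r_*$ is left adjoint to $\iota_*$ on sheaves. In other words $r_*\simeq\iota^*$, and $r^*$ is left adjoint to $\iota^*$.

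If $\F$ is compact, then so is $r^*\F$, as $\iota^*$ preserves colimits. Hence $\F\simeq\iota^*r^*\F$ satisfies (i). Conversely, let $\F=\pi^*G$ pass the ultrafilter test, and put $\sB=\wh\pi^*G$. Consider the counit
\[
\varepsilon\colon(\pi r)^*G\simeq r^*\iota^*\sB\to\sB.
\]
The fiber of $\hom(\varepsilon,\sH)$ is $\Delta(\sH)$. Taking $\sH=p_*N$, we see that $\varepsilon$ is an equivalence on stalks. Its source and target are constructible, so it is an equivalence by Lemma~\ref{lem:constructible}(2). Thus $\Delta\simeq0$, and $\F$ is compact.
\end{proof}

For the constant sheaf, the theorem becomes a statement about classical sheaf cohomology.

\begin{cor}\label{cor:cohomology}
For a topological space $X$ and a ring $R$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R_X$ is a compact object of $\Shv(X,\D(R))$;
\item each $H^n(X,-)$ commutes with filtered colimits of sheaves of $R$-modules;
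\item for every ultrafilter $\mu$ on $X$ and every $R$-module $M$, the map $M\to H^0(\Lim\mu,M)$ is bijective and $H^n(\Lim\mu,M)=0$ for $n>0$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (a) implies (b). Condition (b) gives Theorem~\ref{thm:general}(ii) for $\F=R_X$ and $E=R$, hence for all perfect $E$, and so it implies (a). By Theorem~\ref{thm:ultra}, (a) implies (c).

Assume (c). The fiber of $N\to\Gamma(\Lim\mu,N)$ is $n$-truncated when $N\in\D(R)$ is $n$-truncated, and it vanishes when $N$ is concentrated in one degree. Removing the top homology groups of $N$ one at a time shows that it vanishes for all truncated $N$. These are the only objects for which the test was used in Step 2 of Proposition~\ref{prop:key}, so (a) holds.
\end{proof}

For instance, doubling an interior point of $[0,1]$ produces an ultrafilter whose limits form a discrete two-point space, so (b) fails for this quasi-compact space whenever $R\neq0$.

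Next we recover the theorem of Harr and Efimov, now with no local compactness. The arguments with supports and with closed covers are adapted from \cite{Nee} and \cite{Har}.

\begin{cor}\label{cor:hausdorff}
Let $X$ be a Hausdorff space and let $\C$ be arbitrary. The compact objects of $\Shv(X,\C)$ are the locally constant sheaves with compact stalks and compact support.
\end{cor}
\begin{proof}
`Necessity.' Let $\F$ be compact and put $K=\supp\F$. Suppose that $K$ is contained in a directed union of open sets $U=\bigcup U_i$. As $\F$ is constructible, $\F\simeq\F_U\simeq\colim_i\F_{U_i}$. So $\F$ is a retract of some $\F_{U_i}$, and $K\subseteq U_i$. Thus $K$ is compact, and in particular closed.

If $K$ were not open, some ultrafilter $\mu$ containing $X\setminus K$ would converge to a point $x\in K$. With $N=\F_x$, formula \eqref{eq:los} would give $\hom(N,N^\mu)\simeq0$. This is impossible, since $N$ is compact and so this spectrum is an ultrapower of $\hom(N,N)\not\simeq0$. Hence $K$ is clopen, and we may assume that $X=K$.

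By Theorem~\ref{thm:ultra}, $\F\simeq\pi^*G$ passes the ultrafilter test. Fix $x\in X$ and put $a=\pi(x)$. On the open set $O=\{y\mid\pi(y)\ge a\}$ there is a map $(G_a)_O\to\F|_O$. Let $O'\subseteq O$ be the union of the strata on which it is an equivalence. The test says that every ultrafilter converging to $x$ contains $O'$. So $O'$ is a neighborhood of $x$, and $\F$ is constant on its interior.

`Sufficiency.' The support is clopen, so we may assume that $X$ is compact. Cover $X$ by finitely many closed sets on which $\F$ is constant. By Mayer--Vietoris, each sheaf $\G$ is naturally a finite limit of the sheaves $\G_Z$, where $Z$ runs over the intersections of these closed sets. Now $\F|_Z$ is constant with compact value, and hence compact by Theorem~\ref{thm:ultra}. So $\hom(\F,\G_Z)\simeq\hom(\F|_Z,\G|_Z)$ preserves colimits in $\G$, and the same follows for $\hom(\F,\G)$.
\end{proof}

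\subsection{Failure of the test for spectra}
Theorem~\ref{thm:ultra} does not hold for all pairs $(X,\C)$.

\begin{prop}\label{prop:counter}
There is a space $X$ such that the constant sheaf $\mathbb S_X\in\Shv(X,\Sp)$ passes the ultrafilter test but is not compact. On the same space, $R_X\in\Shv(X,\D(R))$ is compact for every ring $R$.
\end{prop}
\begin{proof}
Let $f\colon T\to Y$ be the map of compact Hausdorff spaces from Lemma~\ref{lem:taylor}. Put $X=T\sqcup(\N\times Y)$. As a basis, take the open subsets of $\N\times Y$ together with the sets $V\sqcup(\N\times O)$, where $O\subseteq Y$ and $V\subseteq f^{-1}(O)$ are open. Then $T$ is closed in $X$ and carries its given topology, and the closure of a point $(n,y)$ is $\{(n,y)\}\cup f^{-1}(y)$.

An ultrafilter containing $T$ has exactly one limit. Any other ultrafilter $\mu$ lives on $\N\times Y$, and its image in $Y$ has a limit $y$. If $\mu$ contains some $\{n\}\times Y$, then $\Lim\mu$ is the closure of $(n,y)$. Otherwise $\Lim\mu=f^{-1}(y)$. In each case $N\to\Gamma(\Lim\mu,N)$ is an equivalence for all spectra $N$. So $\mathbb S_X$ passes the test, and $R_X$ is compact by Corollary~\ref{cor:cohomology}.

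The closed sets $Z_n=T\sqcup(\{n,n+1,\dots\}\times Y)$ have intersection $T$. Consider the inclusion $i\colon T\to Z_n$ and the map $j\colon T\to Z_n$ given by $j(t)=(n,f(t))$. We have $i^{-1}(W)\subseteq j^{-1}(W)$ for each open $W$. This gives a transformation $i^*\to j^*$ which is the identity on constant sheaves, so $i$ and $j$ induce the same map on cohomology with constant coefficients. As $j$ factors through $f$, the image of
\[
\colim_n\pi_0\Gamma(Z_n,\KU)\to\pi_0\Gamma(T,\KU)
\]
lies in the image of $f^*$. This map is therefore not surjective, and $\mathbb S_X$ is not compact by \eqref{eq:directed}.
\end{proof}

\begin{rmk}
When $\C$ is not bounded, we do not know whether compact sheaves on a general space are strictly constructible. Nor do we know whether Theorem~\ref{thm:ultra} extends to all locally strongly sober spaces for such $\C$.
\end{rmk}

\section{What happens in the classical derived category?}

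Let $R$ be a commutative ring, and let $\D(X,R)$ be the derived $\infty$-category of the abelian category of sheaves of $R$-modules. It is the localization
\[
h\colon\Shv(X,\D(R))\to\D(X,R)
\]
whose kernel consists of the sheaves with zero stalks \cite[\S~2.1.2]{SAG}. Truncated sheaves are local, and in particular so are the objects of $\T$. As in \cite{Har}, we say that $X$ is \emph{$\D(R)$-hypercomplete} if the kernel of $h$ is zero.

\begin{thm}\label{thm:classical}
Let $X$ be any topological space. The compact objects of $\D(X,R)$ are the objects $h\F$ such that
\begin{enumerate}[label=(\roman*)]
\item $\F$ is compact in $\Shv(X,\D(R))$; and
\item $\hom(\F,\sH)\simeq0$ for every sheaf $\sH$ with zero stalks.
\end{enumerate}
\end{thm}
\begin{proof}
`Sufficiency.' By (ii) we have $\hom(h\F,h(-))\simeq\hom(\F,-)$, and by (i) this functor preserves colimits.

`Necessity.' By (S2), each object of $\D(X,R)$ is a filtered colimit of objects of $h(\T)$. So a compact object is a retract of one of these, and has the form $h\F$ with $\F\in\T$. The map
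\[
\hom(\F,\G)\to\hom(h\F,h\G)
\]
is an equivalence when $\G=E_U$ with $E$ perfect, because $E_U$ is local. Compactness of $h\F$ therefore gives the hypothesis of Lemma~\ref{lem:continuity}, and (i) follows. Both sides of the displayed map now preserve colimits in $\G$, and they agree on generators. So they always agree, which gives (ii).
\end{proof}

\begin{cor}
Let $X$ be a Hausdorff space.
\begin{enumerate}[label=(\arabic*)]
\item The sheaves of Corollary~\ref{cor:hausdorff} all remain compact in $\D(X,R)$ if and only if every compact open subset of $X$ is $\D(R)$-hypercomplete.
\item If $X$ is the Hilbert cube $Q=[0,1]^\N$, or any manifold modeled on $Q$, then $\D(X,R)$ has no nonzero compact object.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If the support of $\F$ is $\D(R)$-hypercomplete, then Theorem~\ref{thm:classical}(ii) is automatic. Conversely, let $K$ be compact open with $hR_K$ compact, and let $\sH$ be a sheaf on $K$ with zero stalks. For closed $Z\subseteq K$, the theorem gives $\Gamma(Z,\sH|_Z)\simeq\hom(R_K,\sH_Z)\simeq0$. So the restriction $\sH(V')\to\sH(V)$ is null whenever $\overline V\subseteq V'$. For open $U\subseteq K$, the value $\sH(U)$ is the limit of the $\sH(V)$ with $\overline V\subseteq U$. This system is pro-zero, and hence $\sH\simeq0$.

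(2) We use the sheaf behind Lurie's example \cite[6.5.4.8]{HTT}. On $[0,1]$, the sheaf $\Z_{(0,1)}[1]$ has global sections $\Z$, and a generator defines a map $u\colon\Z_{[0,1]}\to\Z_{(0,1)}[1]$. Let $\omega_n$ be the pullback to $Q$ of $\Z_{(0,1)^n}[n]$ from the first $n$ coordinates. Applying $u$ in the next coordinate gives maps $\omega_n\to\omega_{n+1}$, which are equivalences on global sections by the K\"unneth formula. Their colimit $\omega$ has $\Gamma(Q,\omega)\simeq\Z$. Its stalks vanish, since those of $\omega_n$ are concentrated in degree $n$.

Let $\F\not\simeq0$ be compact in $\Shv(X,\D(R))$. By Corollary~\ref{cor:hausdorff}, it is constant with value $E\not\simeq0$ on some embedded copy $i\colon Q\to X$ of the cube. Then $\hom(\F,i_*(\omega\otimes_\Z E))\simeq\hom(E,E)$ is nonzero, so Theorem~\ref{thm:classical}(ii) fails.
\end{proof}

\section{When do the compact sheaves generate?}

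\begin{prop}\label{prop:generation}
Let $X$ be a nonempty locally strongly sober space, and let $\C\not\simeq0$. Then $\Shv(X,\C)$ is compactly generated if and only if $\C$ is compactly generated and $X$ has a basis of quasi-compact open sets.
\end{prop}
\begin{proof}
`Sufficiency.' Let $V$ and $V'$ be quasi-compact open. An ultrafilter containing $V\cap V'$ has a limit in each of the two, so the generic point of its set of limits lies in both. Thus $V\cap V'$ is quasi-compact. By \cite[Prop~1.1.4.4]{SAG}, the sheaves $E_V$ with $E\in\C^\omega$ are then compact generators.

`Necessity.' A stalk functor is essentially surjective and preserves colimits and compact objects, so $\C$ is compactly generated. Fix a nonzero $E\in\C^\omega$ and an open set $U\ni x$. Writing $E_U$ as a filtered colimit of compact sheaves, we find a compact $\F$ and a map $\F\to E_U$ that is nonzero on the stalk at $x$. Let $\varphi\colon\F\to E_X$ be the composite, and put
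\[
V=\{y\in X\mid\varphi_y\not\simeq0\}.
\]
Then $x\in V\subseteq U$. We claim that $V$ is open and quasi-compact.

Let $y\in V$. As $\F_y$ is compact, its identity extends to a map $(\F_y)_W\to\F|_W$ on a neighborhood $W$ of $y$. By Lemma~\ref{lem:constructible}(1), after shrinking $W$ the composite with $\varphi$ is the constant map $\varphi_y$. So $W\subseteq V$, and $V$ is open.

Let $\mu$ be an ultrafilter containing $V$. Under \eqref{eq:los}, the composite
\[
\F\xrightarrow{\ \varphi\ }E_X\to E_{\Lim\mu}\to(E^\mu)_{\Lim\mu}
\]
corresponds to the family $(\varphi_y)_y$, so it is nonzero. Hence $\Lim\mu$ is nonempty, say with generic point $z$, and $\F\to E_{\Lim\mu}\simeq z_*E$ is nonzero. This means that $z\in V$. Every ultrafilter on $V$ thus converges in $V$, as required.
\end{proof}

Some assumption on $X$ is needed here.

\begin{exam}
Let $X=\R\sqcup\{a_t,d_t\mid t\in\R\}$, with basis the sets
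\[
U_s=(s,\infty),\qquad V_t=U_t\cup\{d_t\},\qquad W_{s,t}=U_s\cup\{a_t,d_t\}\quad(s<t).
\]
This basis is closed under intersection. The open subset $\R$ contains no nonempty quasi-compact open set. Nevertheless, $\Shv(X,\C)$ is compactly generated whenever $\C$ is.

To see this, let $E\in\C^\omega$. Since $V_t$ is the smallest neighborhood of $d_t$, we have $\G(V_t)\simeq\G_{d_t}$, and so $E_{V_t}$ is compact. For the closed set $Z_t=\{a_t,d_t\}$ and any $s<t$,
\[
\hom(E_{Z_t},\G)\simeq\hom\bigl(E,\fib(\G(W_{s,t})\to\G(U_s))\bigr).
\]
Letting $s$ increase to $t$ identifies this with $\hom(E,\fib(\G_{a_t}\to\G_t))$, so $E_{Z_t}$ is compact too. If $\G$ is right orthogonal to all these sheaves, then $\G(V_t)\simeq0$ and $\G(W_{s,t})\simeq\G(U_s)$. Because $U_t\subseteq V_t\subseteq W_{s,t}$, the restriction $\G(U_s)\to\G(U_t)$ is null for all $s<t$. Hence $\G(U_s)\simeq\lim_{t>s}\G(U_t)\simeq0$. So $\G$ vanishes on the basis, and $\G\simeq0$.
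\end{exam}

\appendix
\section{A map with acyclic fibers}

The map used in Proposition~\ref{prop:counter} is a variant of Taylor's cell-like map \cite{Tay}, and we include its short construction. We use two standard properties of $Y\mapsto\Gamma(Y,N)$, for a spectrum $N$ and compact Hausdorff $Y$. It takes cofiltered limits of spaces to colimits, and on finite complexes it computes the usual $N$-cohomology.

\begin{lem}\label{lem:taylor}
There is a map $f\colon T\to Y$ of compact Hausdorff spaces such that
\begin{enumerate}[label=(\arabic*)]
\item $N\to\Gamma(f^{-1}(y),N)$ is an equivalence for all $y\in Y$ and all spectra $N$; and
\item $f^*\colon\pi_0\Gamma(Y,\KU)\to\pi_0\Gamma(T,\KU)$ is not surjective.
\end{enumerate}
\end{lem}
\begin{proof}
By Adams \cite[Thm~1.7]{Ada}, there are a finite pointed complex $M$ with $\widetilde K^0(M)\neq0$, an even integer $d>0$, and a pointed map $A\colon S^d\wedge M\to M$ inducing an isomorphism on $\widetilde K^0$. Put $T_n=(S^d)^n\times M$, and define $T_n\to T_{n-1}$ by
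\[
(y_1,\dots,y_n,m)\mapsto(y_1,\dots,y_{n-1},A(y_n\wedge m)).
\]
Let $T=\lim_nT_n$, and let $f$ be the projection to $Y=\prod_{n\ge1}S^d$. The fiber over $(y_n)_n$ is the limit of copies of $M$ along the maps $m\mapsto A(y_n\wedge m)$. Moving $y_n$ to the base point shows that these maps are null-homotopic, which gives (1).

The map $T_n\to T_0=M$ is the quotient $(S^d)^n\times M\to S^{nd}\wedge M$ followed by a composite of suspensions of $A$. The quotient map has a stable section, so $T_n\to M$ is injective on $\widetilde K^0$. A nonzero class in $\widetilde K^0(M)$ therefore pulls back to a nonzero class $\xi\in\pi_0\Gamma(T,\KU)$. The base point of $M$ defines a section $\sigma$ of $f$ with $\sigma^*\xi=0$. If $\xi=f^*\eta$, then $\eta=\sigma^*\xi=0$, a contradiction. This proves (2).
\end{proof}

\end{document}
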